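\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Normal diffusion of a single file in a fluctuating periodic channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that arbitrarily weak fluctuations of the amplitude and phase of a
periodic modulation remove the subdiffusion of a single file of repelling
particles. For rapid fluctuations, the mean square displacement lies between
two linear functions of time, uniformly in the number $N$ of particles. With a
static corrugation, a finite correlation time and finitely many interacting
neighbors, it exceeds $Dt\exp(-C\sqrt{\ln N})$. The gain over a smooth ring
thus grows as $N^{1-o(1)}$, whatever the commensurability. Vortex channels
with externally shaken walls are a natural place to look for this effect.
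\end{abstract}
\maketitle

Vortices in a superconducting film can be guided along narrow channels whose
walls are made of pinned vortices~\cite{besseling,kokubo}. The mobile vortices
then form a single file in a periodic potential, which fluctuates as soon as
the walls move. In a smooth channel, or bald pipe, the mean square
displacement (m.s.d.) in a long file grows as $t^\alpha$ with
$\alpha=1/2$~\cite{harris,kollmann}. On a ring of $N$ particles it eventually
becomes linear, with a diffusion coefficient $N$ times smaller than the free
one. Using shaken charged balls, Coupier, Saint Jean and
Guthmann~\cite{coupier} found that a fluctuating modulation raises the m.s.d.
of a twelve-ball ring about tenfold and its apparent exponent to $0.6$, and
they asked for a theory of this effect. Other works cover parts of the
problem. A static periodic channel changes the amplitude of the $t^{1/2}$ law
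but not its exponent~\cite{taloni,sorkin,benichou}. Time-dependent potentials
are well understood for one particle~\cite{bandyo,dubkov,frydel}, and moving
walls have been studied for particles that can pass each other~\cite{wang}. A
noise common to all the particles of a ring was introduced in
Ref.~\cite{tkachenko}, whose analysis neglects its total torque by taking the
density uniform. The closest theory is that of Dessup, Coste and Saint
Jean~\cite{dessup}. It traces the enhancement to the vibration spectrum and to
an effective temperature, for displacements smaller than the period. To our
knowledge, the long-time law of an interacting file in a fluctuating
modulation has remained unknown.

In this letter we prove that a spatially coherent fluctuating modulation
changes the exponent itself, from $1/2$ to $1$, although its force has zero
spatial average at every instant. The enhancement is therefore unbounded. No
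harmonic approximation or expansion in the noise is used.

\medskip
We consider $N$ overdamped particles on a ring of length $L=Na$. Positions are
cumulated, so that $x_j\le x_{j+1}$ and $x_{j+N}=x_j+L$. With unit mobility,
$D>0$ is both the temperature and the free diffusion coefficient, and
\begin{equation}
dx_j=[F_j+f(x_j,t)]dt+\sqrt{2D}\,dB_j+d\Lambda_{j-1}-d\Lambda_j .
\label{model}
\end{equation}
The $B_j$ are independent Brownian motions. The contact term $\Lambda_j$ is
nondecreasing, grows only when $x_j=x_{j+1}$, and forbids
crossings~\cite{tanaka}. Equivalently, one may let identical particles $y_j$
cross and then sort them~\cite{harris}; we call this the crossing description.
The pair forces are $F_j=-\partial_jH$, where
\[
H=\sum_{j=1}^N\sum_{n=1}^m\varphi(r_{jn}),\qquad r_{jn}=x_{j+n}-x_j,
\]
and $m\le\infty$. The potential $\varphi$ is $C^2$ on $[0,\infty)$, convex,
nonincreasing and integrable, and for some $\lambda,\nu$
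\begin{equation}
\varphi''(r)\le(1/\lambda+\nu/r)\,|\varphi'(r)| .
\label{hyp}
\end{equation}
This includes pure contact interaction ($\varphi=0$), integrable power laws
with a core, and the vortex interaction
$\varphi\propto K_0((r+r_0)/\lambda)$, for which $\nu=1$ at any core radius
$r_0>0$. The modulation has a period $b=2\pi/q$ that divides $L$:
\begin{equation}
\begin{gathered}
f(x,t)=f_0(x)+\operatorname{Re}(z_te^{-iqx}),\\
\tau_c\,dz=-z\,dt+\sqrt\Gamma\,dW .
\end{gathered}
\label{force}
\end{equation}
Here $f_0$ derives from any smooth static $b$-periodic potential, and
$W=W_1+iW_2$ is a standard planar Brownian motion independent of the $B_j$.
The two components of $z$ shift the amplitude and the phase of the
modulation, as do displacements of a pinned row across and along the channel.
For $\tau_c=0$, $z\,dt$ stands for $\sqrt\Gamma\,dW$.

All averages $\av{\cdot}$ are taken in the stationary state of the ring. With
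$X=N^{-1}\sum_jx_j$, the m.s.d. satisfies, by convexity,
\begin{equation}
\Delta(t)=\frac1N\sum_j\Var[x_j(t)-x_j(0)]\ge\Var[X(t)-X(0)] .
\label{msd}
\end{equation}
We set $D_N=\liminf_{t\to\infty}\Delta(t)/2t$. Since $x_j-X$ is bounded, $D_N$
is also the diffusion coefficient of $X$. In the bald pipe $D_N=D/N$. Our two
results hold for every $\Gamma>0$.

\smallskip
(A) \emph{Let $\tau_c=0$, $f_0=0$ and $m\le\infty$. For all $N$ and $t>0$,}
\begin{equation}
\frac DN+\frac14\Big(\sqrt{D_q+\Gamma}-\sqrt{D_q}\Big)^2
\le\frac{\Delta(t)}{2t}\le D+\frac\Gamma2 ,
\label{A}
\end{equation}
\emph{where $D_q$ is bounded independently of $N$:}
\begin{align}
D_q&=D+\frac{2}{Nq^2}\Big\langle\sum_{j,n}(1-\cos qr_{jn})\varphi''(r_{jn})
\Big\rangle\label{Dq}\\
&\le D+\frac{4(2/\lambda+\nu q)}{q^2a}
\Big[D+\frac\Gamma2+\sum_{n\ge1}\varphi\big(na-\tfrac a2\big)\Big].
\label{Dqbound}
\end{align}

(B) \emph{Let $\tau_c>0$ and $m<\infty$, with $f_0$ arbitrary. There is a
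constant $C$ such that, for all large $N$,}
\begin{equation}
\Delta(t)\ge Dt\,e^{-C\sqrt{\ln N}}\qquad\text{for }t\ge C\sqrt{\ln N}.
\label{B}
\end{equation}
\emph{If $\varphi=0$, then $\Delta(t)\ge ct$ for all $N$ and all $t\ge C$.}

\smallskip
Here and below, $C$ and $c$ are positive constants independent of $N$ and $t$,
and uniform for $a$ in a compact subinterval of $(0,\infty)$. The bound
(\ref{Dqbound}) stays finite as $r_0\to0$. Equation (\ref{B}) gives
$\Delta(t)\ge t^{1-o(1)}$ as soon as $t$ exceeds any fixed positive power of
$N$, whereas the bald pipe remains subdiffusive up to $t\sim N^2$.

\medskip
We begin with (A). Let $\rho_k=N^{-1}\sum_je^{ikqx_j}$, $S=|\rho_1|^2$ and
$s=\av S$. Pair and contact forces cancel in the sum of Eqs.~(\ref{model}).
Hence $X$ is a martingale, and its quadratic variation gives
\begin{equation}
\Var[X(t)-X(0)]=(2D/N+\Gamma s)\,t .
\label{com}
\end{equation}
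We must show that $s$ does not vanish with $N$, that is, that the noise
sustains a macroscopic density wave. Order of this kind is known for globally
coupled oscillators under a common noise~\cite{nagai,pimenova}. Here it has to
be established against a stiff local repulsion.

In the crossing description, the generator on the $N$-torus is
$D\nabla^2-\nabla H\cdot\nabla+\mathcal L_1$, with
\[
\mathcal L_1=\frac\Gamma2(V_1^2+V_2^2)
=\frac\Gamma2\sum_{j,l}\cos q(y_j-y_l)\,\partial_j\partial_l ,
\]
$V_1=\sum_j\cos(qy_j)\partial_j$ and $V_2=\sum_j\sin(qy_j)\partial_j$.
Differentiation gives
\begin{align}
\mathcal L_1S&=q^2\Gamma\big[\tfrac12(1+|\rho_2|^2)-S\big]
\ge q^2\Gamma(\tfrac12-S),\label{inj}\\
|\nabla S|^2&=\frac{4q^2}{N^2}\sum_j[\operatorname{Im}(\bar\rho_1e^{iqy_j})]^2
\le\frac{4q^2}{N}S(1-S).\label{grad}
\end{align}
The last step uses Jensen's inequality, as the numbers
$\bar\rho_1e^{iqy_j}$ have modulus $\sqrt S$ and their real parts have mean
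$S$.

By Eq.~(\ref{inj}), the noise creates the wave at a rate independent of $N$.
We bound the rate at which the file erases it through the entropy production,
a standard tool for hydrodynamic limits~\cite{gpv}. The diffusion matrix is
smooth and elliptic and the drift is bounded, so the stationary density $p$ is
continuous, positive and has a square-integrable gradient~\cite{bkr}. With
$\mu=D\ln p+H$, stationarity reads
\begin{equation}
\av{\nabla\mu\cdot\nabla g}=-\frac\Gamma2\sum_{i=1,2}\int\dv(pV_i)\,V_ig
\label{weak}
\end{equation}
for every $g$ with a square-integrable gradient. For smooth $g$, the right
side is $\av{\mathcal L_1g}$. Take $g=\mu$ and write
$V_i\ln p=\dv(pV_i)/p-\dv V_i$. Dropping the negative terms
$-\int[\dv(pV_i)]^2/p$ and integrating the others by parts, we get
\begin{equation}
\begin{split}
\av{|\nabla\mu|^2}&\le\av{\mathcal L_1H}
-\frac{\Gamma D}{2}\sum_i\av{V_i\dv V_i}\\
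&=\tfrac12N\Gamma q^2D_q .
\end{split}
\label{diss}
\end{equation}
Indeed $\sum_iV_i\dv V_i=-Nq^2$ and
$\mathcal L_1\varphi(r)=\Gamma(1-\cos qr)\varphi''(r)$. The integration by
parts is allowed because $H$ has kinks only where two particles meet, and the
$V_i$ are tangent to these sets, so that $V_iH$ is Lipschitz.

Now take $g=S$ in Eq.~(\ref{weak}). If $s<1/2$, the Cauchy--Schwarz
inequality, Eqs.~(\ref{inj}), (\ref{grad}), (\ref{diss}) and the concavity of
$S(1-S)$ yield
\[
\Gamma(1-2s)^2\le8D_q\,s(1-s).
\]
With $\kappa=(1+\Gamma/D_q)^{1/2}$, this means
$(1-2s)^2\le2/(1+\kappa^2)\le4/(1+\kappa)^2$. Thus
$2s\ge(\kappa-1)/(\kappa+1)$, which is also true if $s\ge1/2$. Equations
(\ref{msd}) and (\ref{com}) then give the lower bound in (\ref{A}).

To bound $D_q$, set $u_j=x_j-ja$ and apply It\^o's formula to the bounded
function $\sum_j(u_j-\bar u)^2$, where $\bar u$ is the mean of the $u_j$. The
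contacts contribute $-2a\sum_jd\Lambda_j\le0$, and the It\^o term is at most
$N(2D+\Gamma)dt$. Stationarity therefore imposes
\[
\Big\langle\sum_{j,n}|\varphi'(r_{jn})|(na-r_{jn})\Big\rangle\le N(D+\Gamma/2).
\]
Since $\varphi\ge0$ lies above its tangent at $r$,
\[
\tfrac a2|\varphi'(r)|\le|\varphi'(r)|(na-r)+\varphi(na-\tfrac a2).
\]
Moreover $1-\cos qr\le\min(2,qr)$, so Eq.~(\ref{hyp}) gives
$(1-\cos qr)\varphi''\le(2/\lambda+\nu q)|\varphi'|$. These three inequalities
prove (\ref{Dqbound}).

Finally, apply It\^o's formula to $\sum_j[x_j(t)-x_j(0)]^2$. The contacts
contribute $-2\sum_jr_{j1}(0)d\Lambda_j\le0$. By convexity, the pair forces
contribute at most $2[H(0)-H(t)]dt$, whose average vanishes. Only
$N(2D+\Gamma)dt$ remains. This is the upper bound in (\ref{A}), and (A) is
proved.

\medskip
The comparison with the bald pipe can be made exactly for $\varphi=0$. The
separation $r$ of two crossing particles then has the generator
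$(2D+\Gamma-\Gamma\cos qr)\partial_r^2$. Its stationary density is inversely
proportional to this coefficient, as for uncoupled oscillators~\cite{nakao}.
Hence $\av{\cos qr}=(\sqrt{D+\Gamma}-\sqrt D)^2/\Gamma$ and
$s=1/N+(1-1/N)\av{\cos qr}$, so that
\begin{equation}
D_N=\frac12\Big(\sqrt{D+\Gamma}-\sqrt D\Big)^2+\frac{\sqrt{D(D+\Gamma)}}{N}.
\label{exact}
\end{equation}
Since $D_q=D$ in this case, the $N$-independent term of (\ref{A}) is optimal
within a factor two at every noise strength. For twelve particles,
Eq.~(\ref{exact}) gives a tenfold gain at $\Gamma\simeq3.6D$. For longer files
the gain is proportional to $N$.

\medskip
We now turn to (B), where $X$ is no longer a martingale and Eq.~(\ref{com}) is
lost. The idea is that the modulation occasionally acts as a traveling wave
which pushes the whole file forward, and that the file cannot undo this push.
Throughout, ``with high probability'' (w.h.p.) means with a probability
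tending to one as $N\to\infty$.

Let $\ell$ be the smallest multiple of $b$ above $3\sqrt{ab\ln N}$, let $v$ be
a constant fixed below, and set $\tau=40\ell/v$. A \emph{kick} adds to $z$,
during a window $[0,\tau]$, the function
\[
\zeta(t)=\theta(t)Ae^{iqvt},\qquad A=3v/5 .
\]
Here $\theta$ rises linearly from $0$ to $1$ in a time $\tau_c$, stays at $1$,
and returns to $0$ during the last $\tau_c$. The added force is
$\theta A\cos q(x-vt)$. Quantities of the kicked file carry a superscript $+$.

Cut $[0,t]$ into $\lfloor t/\tau\rfloor$ windows. By the Cameron--Martin
formula, a kick in window $i$ multiplies the law of $W$ by a density
$\mathcal M_i$ with
\[
\av{\mathcal M_i^2}=\exp\Big(\frac1\Gamma\int|\zeta+\tau_c\dot\zeta|^2dt\Big)
\le e^{C\tau}.
\]
The $\mathcal M_i$ are independent and have mean one, so the
$\mathcal M_i-1$ are orthogonal. Suppose that a kick in any one window
increases $\av{X(t)}$ by at least $\delta>0$. Bessel's inequality, used as in
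the Chapman--Robbins bound~\cite{chapman}, then gives
\begin{equation}
\Delta(t)\ge\Var[X(t)-X(0)]\ge\lfloor t/\tau\rfloor\,\delta^2e^{-C\tau}.
\label{bessel}
\end{equation}
To obtain (\ref{B}) it is enough to show that $\delta=\ell/2$ is admissible.
By stationarity, we may place the window at $[0,\tau]$.

The main obstacle is that a very dense cluster could spread faster than the
wave moves its surroundings. We first exclude this. Let $n_i$ be the number of
particles in the cell $[ib,(i+1)b)$ at time $0$, and
$\hat n_i=n_{i-1}+n_i+n_{i+1}$. We claim that w.h.p., for all $i,i'$,
\begin{equation}
n_{i'}\le C\,2^{|i-i'|}(\hat n_i+\ln^3N).
\label{harnack}
\end{equation}

Set $T=\lceil\ln^2N\rceil$, and condition on $x(-T)$ and on $z$ during
$[-T,0]$. W.h.p., $|z|\le\ln N$ throughout this period. By the ergodic
theorem, w.h.p. $|z|$ also stays below a fixed constant during at least half
of its unit intervals. Let $\chi_i(x)=\chi_0(x-ib)$ be a smooth function on
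the ring with values in $[0,1]$, equal to $1$ on cell $i$ and supported in
cells $i-1,i,i+1$. Define $g_i$ and $G_i$ by
\begin{gather*}
\partial_tg_i+Dg_i''+fg_i'=0,\qquad g_i(x,0)=\chi_i(x),\\
G_i=\sum_jg_i(x_j(-T),-T).
\end{gather*}
Thus $g_i\in[0,1]$ is the expected final value of $\chi_i$ for an isolated
particle.

The function $w=g_i'$ solves $\partial_tw+Dw''+(fw)'=0$, which contracts the
$L^1$ norm backward in time, so $\|w\|_1\le C$. Apply Duhamel's formula over a
time $h$, treating $(fw)'$ as a source. The derivative of the heat kernel has
$L^1$ norm at most $Ct^{-1/2}$, and $|f|,|f'|\le C\ln N$. Hence
$J=\sup_t\|w'\|_1$ obeys
\[
J\le C+Ch^{-1/2}+Ch^{1/2}(J+1)\ln N ,
\]
where the first term covers the times $t>-h$. Choosing $h=c/\ln^2N$ gives
$\|g_i''\|_1\le C\ln N$. We also have
$\|g_i'\|_2^2=-\int g_ig_i''\le\|g_i''\|_1$.

For $\eta=1$ or $\eta=-1/2$, let $\psi=\ln(1+\eta g_i)$, so that
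$\|\psi''\|_1\le C\ln N$. The contact terms cancel in $\sum_j\psi(x_j,t)$, and
It\^o's formula gives
\[
\begin{split}
d\sum_j\psi(x_j,t)={}&dM-\tfrac12d[M]\\
&+\sum_{j,n}|\varphi'(r_{jn})|\,[\psi'(x_{j+n})-\psi'(x_j)]\,dt ,
\end{split}
\]
where $M$ is a martingale with quadratic variation $[M]$. Each point of the
ring is straddled by at most $m^2$ interacting pairs. The last sum is
therefore at most $m^2|\varphi'(0)|\,\|\psi''\|_1$, \emph{whatever the local
density}. As $e^{M-[M]/2}$ has mean one, $M-[M]/2\le2\ln N$ except with
probability $N^{-2}$. Using $\psi\le\eta g_i$, we find that w.h.p., for all
$i$ and both values of $\eta$,
\[
\sum_j\ln[1+\eta\chi_i(x_j(0))]\le\eta G_i+C\ln^3N .
\]
The two values of $\eta$ give
\begin{equation}
n_i\le2G_i+C\ln^3N,\qquad G_i\le2\hat n_i+C\ln^3N .
\label{nG}
\end{equation}

It remains to compare neighboring $G_i$, which we do by extracting a Bernoulli
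part from the motion~\cite{mineka}. During a unit interval where the force is
bounded by a constant, the transition density of an isolated particle starting
from $x$ is at least $\epsilon/2b$ on $[x-b,x+b]$, with $\epsilon>0$
independent of $N$~\cite{aronson}. With probability $\epsilon$, such a step
can thus be taken uniform on $[x-b,x]$ and followed by a jump of $0$ or $b$
decided by a fair coin. The dynamics commutes with translations by $b$. Given
the number of coins, the final position is therefore a sum of two independent
terms, one of which is $b$ times a symmetric binomial variable. Except with
probability $e^{-cT}$, there are at least $\epsilon T/4$ coins and this
variable falls where consecutive binomial weights differ by a factor at most
two. Hence $g_{i\pm1}\le2g_i+e^{-cT}$ at time $-T$. Since $Ne^{-cT}\le1$, we
get $G_{i\pm1}+1\le2(G_i+1)$. Together with Eq.~(\ref{nG}), this proves
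(\ref{harnack}).

Next we follow the particles during the kick, in the crossing description.
Define $\Psi$ by $\Psi(0)=0$ and $\Psi'(x)=4/(5-3\cos qx)$. As $\Psi'$ has
mean one, $|\Psi(x)-x|\le b$; also $0<\Psi'\le2$ and $|\Psi''|\le3q$. Under
the wave alone, the coordinate $\Psi(y-vt)+vt$ advances at exactly the speed
$v/5$. Apply It\^o's formula to it, with $|F_j|\le m|\varphi'(0)|$. The two
ramps cost a distance at most $2A\tau_c$. W.h.p., the other drift terms cost
at most $C_0\tau$ for every particle, where
\[
C_0=2m|\varphi'(0)|+2\|f_0\|_\infty+2\av{|z|}+2+3qD .
\]
We now fix $v=\max(80C_0,1280D/b)$. Then $v\tau/5=8\ell$ and
$C_0\tau\le\ell/2$, and for large $N$,
\begin{equation}
\begin{split}
y_j^+(\tau)&\ge y_j(0)+7\ell-\xi_j^+,\\
y_j(\tau)&\le y_j(0)+\ell+\xi_j^- .
\end{split}
\label{push}
\end{equation}
For each sign, given $z$ and the initial state, the $\xi_j^\pm$ are the final
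values of orthogonal martingales with quadratic variations at most $8D\tau$.

Take a lattice point $u=ib$, put $d_j=|y_j(0)-u|$, and let $Q^\pm$ be the
number of particles with $\xi_j^\pm\ge\max(\ell,d_j)$. Only the periodic image
nearest to $u$ matters, since w.h.p. no $\xi_j^\pm$ reaches $L/2$. By the
exponential martingale inequality, the probability that all the particles of a
given set are counted is at most the product of their factors
\[
\exp[-\max(\ell,d_j)^2/16D\tau]\le e^{-(\ell+d_j)/b}.
\]
Because $2/e<1$, Eq.~(\ref{harnack}) bounds the sum of these factors over all
particles by $P=Ce^{-\ell/b}(\hat n_i+\ln^3N)$. Consequently $Q^\pm\ge K$ has
probability at most $P^K/K!\le(eP/K)^K$. Let $k=\lfloor\ell/a\rfloor$ and
$K=\lceil(\hat n_i+k)/2\rceil$. For large $N$ we have $eP/K\le e^{-\ell/2b}$,
and this probability is at most $e^{-k\ell/4b}\le N^{-2}$. Thus w.h.p.
$Q^\pm\le(\hat n_i+k)/2$ at every lattice point.

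Let $\mathcal N_t(x)$ be the largest $j$ with $x_j(t)<x$. By
Eq.~(\ref{push}), a kicked particle that starts at or beyond $u-\ell$ and ends
before $u+5\ell$ is counted in $Q^+$. An unkicked one that starts before
$u+\ell$ and ends at or beyond $u+3\ell$ is counted in $Q^-$. Hence w.h.p.,
for all $u$,
\begin{align*}
\mathcal N^+_\tau(u+5\ell)&\le\mathcal N_0(u-\ell)+(\hat n_i+k)/2,\\
\mathcal N_\tau(u+3\ell)&\ge\mathcal N_0(u+\ell)-(\hat n_i+k)/2 .
\end{align*}
Each line concerns one file only, so both hold w.h.p. however the thermal
noises of the two files are coupled. Since
$\mathcal N_0(u+\ell)-\mathcal N_0(u-\ell)\ge\hat n_i$, we obtain
$\mathcal N^+_\tau(u+5\ell)\le\mathcal N_\tau(u+3\ell)+k$. Rounding to the
lattice costs one period, and so w.h.p.
\begin{equation}
x^+_{j+k}(\tau)\ge x_j(\tau)+2\ell-b\qquad\text{for all }j .
\label{order}
\end{equation}

The no-passing property of convex chains~\cite{middleton} makes this advance
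permanent. If two files $x,x'$ are driven by the same Brownian motions, their
pair and contact forces can only decrease $\sum_j(x_j-x_j')_+^2$. By
Gronwall's lemma, an ordering $x\le x'$ then persists if both files feel the
same force field $f$. It also persists if every external force on $x'$ exceeds
every external force on $x$.

Use the same $B_j$ for both files during the kick. If (\ref{order}) holds,
drive $x^+_{j+k}$ and $x_j$ with the same Brownian motion afterwards, which
does not change the law of either file. As $2\ell-b$ is a multiple of the
period, (\ref{order}) persists, and
\[
X^+(t)-X(t)\ge2\ell-b-ka\ge\ell-b .
\]
If (\ref{order}) fails, keep the labels. The second form of the no-passing
property shows that $x_j^++\int(A+2\|f\|_\infty)dt$ stays above $x_j$ during
the kick. Rounding to a multiple of $b$, we get at all later times
$X^+-X\ge-b-\int_0^\tau(A+2\|f\|_\infty)dt$. This loss has a root mean square
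of order $\ell$ and occurs with vanishing probability, so its mean is
$o(\ell)$. Therefore $\av{X^+(t)-X(t)}\ge\ell/2$ for large $N$, and
Eq.~(\ref{bessel}) proves (\ref{B}).

When $\varphi=0$, the crossing particles are independent given $z$, and we may
take for $\ell$ a large constant. The estimate leading to (\ref{push}), taken
in the mean, gives $\av{y_j^+(\tau)-y_j(\tau)}\ge6\ell$. With the same noise,
each particle later loses at most $b$ of its advance. Equation (\ref{bessel})
then holds with $\tau$ and $\delta$ independent of $N$, which completes the
proof of (B).

\medskip
Two features of the modulation (\ref{force}) cannot simply be dropped. First,
it is driven from outside. If the walls and the file were in joint overdamped
equilibrium, the forward and time-reversed equations for $X$ would have the
same drift. Then $X(t)-X(0)$ would be half the difference of two Brownian
increments of variance $2Dt/N$, and $D_N\le D/N$. This is a known consequence
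of reversibility~\cite{demasi}. Second, its phase fluctuates. Suppose that
$\varphi=0$ and that $f$ is odd in $x$ at all times. Given $f$, a particle
starting from the origin has zero mean displacement, and by no-passing any
other has a mean displacement at most $b$ in modulus. Only the independent
motions then contribute, and $D_N$ is the one-particle coefficient divided by
$N$.

On the other hand, incommensurability is not required, since (A) and (B) hold
for any ratio $a/b$. In (\ref{A}) it enters through $D_q$. For a nearly
regular file, $q^2(D_q-D)$ reduces to
$2\sum_n\varphi''(na)(1-\cos nqa)$, the relaxation rate of the vibration mode
at wave number $q$. The guaranteed gain, $\Gamma^2/16D_q$ at weak noise, is
largest when this mode is soft. Our bounds do not decide between the eleven-
and twelve-ball shells of Ref.~\cite{coupier}, where inertia and the mutual
locking of the shells also play a role. The exponent $0.6$ measured there is
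compatible with a crossover from $1/2$ to $1$, but we do not derive this
value.

\medskip
In conclusion, a periodic modulation whose amplitude and phase fluctuate
coherently along the channel restores the diffusion of a single file, however
weak the fluctuations and however strong the repulsion. For rapid fluctuations
the m.s.d. is bounded linearly at all times and all sizes, with explicit
coefficients. With a static corrugation and a finite correlation time, the
lower bound holds up to a factor $e^{-C\sqrt{\ln N}}$, which we have removed
only for contact interaction. Removing it in general, and including inertia,
remain open problems. For superconducting devices, these results imply that
the no-crossing constraint does not hold vortices back when an external noise
shakes the walls of their channel coherently.

\begin{thebibliography}{99}
\bibitem{besseling} R. Besseling, R. Niggebrugge, and P. H. Kes, Phys. Rev.
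Lett. \textbf{82}, 3144 (1999).
\bibitem{kokubo} N. Kokubo, R. Besseling, V. M. Vinokur, and P. H. Kes, Phys.
Rev. Lett. \textbf{88}, 247004 (2002).
\bibitem{harris} T. E. Harris, J. Appl. Probab. \textbf{2}, 323 (1965).
\bibitem{kollmann} M. Kollmann, Phys. Rev. Lett. \textbf{90}, 180602 (2003).
\bibitem{coupier} G. Coupier, M. Saint Jean, and C. Guthmann,
arXiv:cond-mat/0610545.
\bibitem{taloni} A. Taloni and F. Marchesoni, Phys. Rev. Lett. \textbf{96},
020601 (2006).
\bibitem{sorkin} B. Sorkin and D. S. Dean, arXiv:2306.10500.
\bibitem{benichou} O. B\'enichou and A. Grabsch, arXiv:2606.10991.
\bibitem{bandyo} M. Bandyopadhyay, S. Dattagupta, and M. Sanyal, Phys. Rev. E
\textbf{73}, 051108 (2006).
\bibitem{dubkov} A. A. Dubkov and B. Spagnolo, Phys. Rev. E \textbf{72},
041104 (2005).
\bibitem{frydel} D. Frydel, arXiv:2611.13526.
\bibitem{wang} Y. Wang, D. S. Dean, S. Marbach, and R. Zakine,
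arXiv:2305.04092.
\bibitem{tkachenko} D. V. Tkachenko, V. R. Misko, and F. M. Peeters,
arXiv:1002.2969.
\bibitem{dessup} T. Dessup, C. Coste, and M. Saint Jean, Phys. Rev. E
\textbf{97}, 022103 (2018).
\bibitem{tanaka} H. Tanaka, Hiroshima Math. J. \textbf{9}, 163 (1979).
\bibitem{nagai} K. H. Nagai and H. Kori, arXiv:1005.2833.
\bibitem{pimenova} A. V. Pimenova, D. S. Goldobin, M. Rosenblum, and
A. Pikovsky, arXiv:1607.06383.
\bibitem{gpv} M. Z. Guo, G. C. Papanicolaou, and S. R. S. Varadhan, Commun.
Math. Phys. \textbf{118}, 31 (1988).
\bibitem{bkr} V. I. Bogachev, N. V. Krylov, and M. R\"ockner, Commun. Partial
Differ. Equ. \textbf{26}, 2037 (2001).
\bibitem{nakao} H. Nakao, K. Arai, and Y. Kawamura, Phys. Rev. Lett.
\textbf{98}, 184101 (2007).
\bibitem{chapman} D. G. Chapman and H. Robbins, Ann. Math. Stat. \textbf{22},
581 (1951).
\bibitem{mineka} J. Mineka, Z. Wahrsch. Verw. Gebiete \textbf{25}, 163 (1973).
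\bibitem{aronson} D. G. Aronson, Bull. Amer. Math. Soc. \textbf{73}, 890
(1967).
\bibitem{middleton} A. A. Middleton, Phys. Rev. Lett. \textbf{68}, 670 (1992).
\bibitem{demasi} A. De Masi, P. A. Ferrari, S. Goldstein, and W. D. Wick,
J. Stat. Phys. \textbf{55}, 787 (1989).
\end{thebibliography}

\end{document}
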